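# Collective thermalization in a staggered long-range magnet outlasts every power of the system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics and mean-field arguments indicate that a staggered field makes the fully connected Heisenberg antiferromagnet relax to a microcanonical state of its two sublattice spins. We prove such relaxation for power-law interactions with any exponent $0\le\alpha<1$, and show that the resulting state survives longer than every power of the system size $N$. Outside a parameter set of measure zero, the only hypothesis is linear stability of the mean-field orbit, which we establish at low energy for all $\alpha$ and all couplings. Mixed Néel states equilibrate in a time independent of $N$. For $\alpha<3/4$, pure Néel states also equilibrate, through an explicit Gaussian collapse at times of order $\sqrt N$. The results hold for all few-spin observables that conserve the magnetization. They rest on an all-orders normal form, which keeps the number of spin waves below $N^{\max(0,2\alpha-1)+\varepsilon}$.

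*Introduction.—* Whether an isolated quantum magnet reaches equilibrium depends on the range of its interactions. When they decay as $1/r^\alpha$ with $\alpha$ below the dimension, spin waves have a discrete spectrum and relaxation times can diverge with $N$ [1,2].

Winter, Brighi and Nunnenkamp [3] found that a staggered field nevertheless lets the Néel vector of a long-range antiferromagnet relax to a microcanonical value. Their evidence is exact diagonalization and an approximate spectrum, mainly at $\alpha=0$, where the lengths of the sublattice spins are conserved. For $\alpha>0$ their conclusion requires these lengths to survive. They extrapolate a lifetime $T_{\rm spin}\propto N^{3/2}$ from small chains.

Rigorous results cover much shorter times. Mean-field theory is exact at fixed time [4], and for the long-range Ising chain Mori proved it up to times of order $\ln N$ [5]. He also showed that permutations of nearby spins are conserved up to $N^{1-\alpha}$, which does not protect the collective spin. Longer times have been studied through the Floquet stability of spin waves [6] and through a self-consistent rotor–magnon theory that predicts robust many-body scars [7]. Both approaches truncate the interactions between spin waves. Recent work bounds prethermal lifetimes by a Loschmidt echo [8] and finds numerically that the collective spin does not equilibrate with the spin waves [9]. The review [10] lists conditions for long-time stability, within and beyond spin-wave theory, as an open problem.

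In this letter we show that, for the model of Ref. [3] and almost all parameters, linear stability is a sufficient condition. It implies that $T_{\rm spin}$ exceeds every power of $N$. We use this to prove equilibration and to identify the equilibrium state throughout that time range. The proofs are in the Supplemental Material.

*The Model.—* A ring of $L$ cells carries $N=2L$ spins $1/2$, one per cell on each sublattice $A,B$. With $\boldsymbol\sigma_x=\boldsymbol\sigma_{A,x}+\boldsymbol\sigma_{B,x}$ and $J,h>0$,

$$H=\frac J4\sum_{x\ne y}K_{xy}\,\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y+\frac h2\sum_x(\sigma^z_{A,x}-\sigma^z_{B,x}).\tag{1}$$

Here $K_{xy}\propto r_{xy}^{-\alpha}$, where $r_{xy}$ is the distance on the ring, $K_{xx}=0$, and $\sum_yK_{xy}=1$. The total spin component $S^z$ is conserved. Writing $\mathbf S_A^2=S_A(S_A+1)$, and likewise for $B$, we define the spin deficit

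$$D=L-S_A-S_B .$$

It counts spin waves of nonzero momentum.

For $\xi=(\mathbf a,\mathbf b)\in S^2\times S^2$, let $|\xi\rangle$ be the product state with all $A$ spins along $\mathbf a$ and all $B$ spins along $\mathbf b$. The Néel state $\psi_0$ has $\mathbf a=-\mathbf b=(\sin\theta,0,-\cos\theta)$ with $0<\theta<\pi$. We write $\psi(t)=e^{-iHt}\psi_0$.

*Dynamics.—* Put $\mathbf m=(\mathbf a+\mathbf b)/2$ and $\mathbf n=(\mathbf a-\mathbf b)/2$. The mean-field equations are

$$\dot{\mathbf a}=(2J\mathbf m+h\mathbf e_z)\times\mathbf a,\qquad \dot{\mathbf b}=(2J\mathbf m-h\mathbf e_z)\times\mathbf b .$$

They conserve $m^z$ and the energy per cell $e(\xi)=J\mathbf m^2+hn^z$. On the Néel orbit $\xi(t)$ we have $e=e_0=-h\cos\theta$, $\mathbf m=(0,p,0)$ and $\dot p^2=h^2(1-p^2)-(e_0-Jp^2)^2$. The solution is $p=(\Gamma\kappa/J)\,\mathrm{cn}(\Gamma t-\mathsf K,\kappa)$, with

$$\Gamma^2=h\sqrt{h^2+4Jh\cos\theta+4J^2},\qquad \kappa^2=\frac{\Gamma^2-h^2-2Jh\cos\theta}{2\Gamma^2}.\tag{2}$$

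We write $\mathsf K,\mathsf E$ for the complete elliptic integrals of modulus $\kappa$. After the time $T=2\mathsf K/\Gamma$ the orbit returns to its starting point, rotated by $\pi$ about $\mathbf e_z$. The frequency $\omega=2\pi/T$ is an analytic, nonconstant function of $\theta$.

*Spectrum.—* A small modulation on which $K$ has eigenvalue $f$ obeys

$$\begin{aligned}\delta\dot{\mathbf a}&=(2J\mathbf m+h\mathbf e_z)\times\delta\mathbf a+2Jf\,\delta\mathbf m\times\mathbf a,\\ \delta\dot{\mathbf b}&=(2J\mathbf m-h\mathbf e_z)\times\delta\mathbf b+2Jf\,\delta\mathbf m\times\mathbf b.\end{aligned}\tag{3}$$

Let $\Phi(f)$ be the symplectic $4\times4$ matrix that evolves Eq. (3) for the time $T$ and then undoes the rotation by $\pi$. As $L\to\infty$, the nonzero momenta give values of $f$ in

$$\Sigma=\{0\}\cup\{F_\alpha(k):k\ge1\},\qquad F_\alpha(k)=(1-\alpha)2^{1-\alpha}\int_0^{1/2}\frac{\cos2\pi ks}{s^\alpha}\,ds .$$

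We call the orbit *stable* if all eigenvalues of $\Phi(f)$ have modulus one for every $f\in\Sigma$. We call it *regular* if each of these matrices is symplectically conjugate to a rotation of two oscillators, with amplitude multipliers $\lambda_\pm(f)$, and if

$$\prod_{a=1}^v\lambda_{s_a}(f_a)^{m_a}\neq1\qquad\text{whenever } f_a\in\Sigma,\ m_a\in\mathbb Z,\ \sum_am_a\ne0 .\tag{4}$$

Condition (4) excludes only resonances that change the number of spin waves.

**Proposition 1.** Fix $0\le\alpha<1$.

1. For almost every $(J/h,\theta)$, a stable orbit is regular.
2. For every $J/h$ there is $\theta_*>0$ such that all orbits with $\theta<\theta_*$ are stable.
3. If $(1+\sin^2\theta)\max\Sigma<1$, the orbit is stable for all sufficiently small $J/h$.

Moreover, for almost every $(J/h,\theta)$ the orbit is stable for all sufficiently small $\alpha$.

Our central result is that regularity controls the full quantum evolution.

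**Theorem 1.** Let $0\le\alpha<1$, put $\beta=\max(0,2\alpha-1)$, and let the orbit be regular. For all $\varepsilon,n>0$ there is $C$ such that, for all $L$ and $t$,

$$\big\|\,\mathbb 1[D>L^{\beta+\varepsilon}]\,\psi(t)\big\|\le C(1+|t|)L^{-n}.\tag{5}$$

Since $\beta<1$, the sublattice spins keep their full length, to leading order, up to time $N^r$ for every $r$. No power law for $T_{\rm spin}$ can therefore hold asymptotically on a regular orbit. Up to logarithms, $L^\beta$ is the population $\sum_{k\le L}F_\alpha(k)^2$ expected from free spin waves [6,7].

The proof uses iterated conjugations, as in Birkhoff normal forms [11] and prethermalization theory [12]. Here there is no weak coupling or high frequency, so we expand in the density of flipped spins. Such an expansion is valid only near a product state, whereas $\psi(t)$ spreads along the orbit after a time of order $\sqrt N$. We overcome this by showing that the local normal forms fit together into one almost conserved operator.

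*Equilibration.—* Let $O$ act on a fixed number of spins and commute with $S^z$. Its microcanonical average for the two collective spins, at the conserved value $m^z=0$, is

$$O_{\rm mc}=\frac{\int d\xi\,\delta(e-e_0)\,\delta(m^z)\,\langle\xi|O|\xi\rangle}{\int d\xi\,\delta(e-e_0)\,\delta(m^z)} .$$

Expand $\langle\xi(t)|O|\xi(t)\rangle=\sum_mO_me^{im\omega t}$. Let $[\,\cdot\,]_\tau$ denote the time average over $[t_0,t_0+\tau]$. For any fixed $r$, write $\operatorname{Lim}$ for $\limsup_{L\to\infty}\sup_{|t_0|\le L^r}$.

**Theorem 2.** Let $0\le\alpha<1$.

(a) For a pure Néel state on a regular orbit,
$$\operatorname{Lim}\big|[\langle O\rangle]_\tau-O_{\rm mc}\big|\le C/\tau .$$

(b) Consider a mixture of Néel states with arbitrary azimuths, in which $\theta$ has a fixed probability density carried by regular angles. Let $\bar O_{\rm mc}$ be the corresponding mean of $O_{\rm mc}$. Then
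$$\lim_{\tau\to\infty}\operatorname{Lim}\big[|\langle O\rangle-\bar O_{\rm mc}|^2\big]_\tau=0 .$$

(c) Let $\alpha<3/4$, and take a pure Néel state on a regular orbit with $d\omega/d\theta\ne0$. For each $s>0$, uniformly in $|t|\le s\sqrt N$,
$$\langle O(t)\rangle=\sum_mO_m\,e^{im\omega t}\,e^{-m^2t^2/T_{\rm dec}^2}+o(1),\qquad T_{\rm dec}=\frac{\sqrt{2N}}{|d\omega/d\theta|}.\tag{6}$$
Furthermore, $\operatorname{Lim}\big[|\langle O\rangle-O_{\rm mc}|^2\big]_{s\sqrt N}\le C/s$.

Part (b) is the size-independent equilibration proposed in Ref. [3]. It now holds for all $\alpha<1$ and in every time window up to $N^r$. Any weight on other angles changes the deviation by at most $2\|O\|$ times that weight. Part (c) shows that quantum fluctuations alone suffice.

*Ergodicity of observables.—* For the Néel parameter, $hn^z=e_0-Jp^2$ gives

$$n^z_{\rm mc}=-\cos\theta-\frac{\Gamma^2}{Jh}\Big(\frac{\mathsf E}{\mathsf K}-1+\kappa^2\Big)<-\cos\theta .\tag{7}$$

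This is not the Gibbs value in the full Hilbert space. The eigenvalues of $K$ are at least $-o(1)$, so the exchange term in Eq. (1) is at least $-o(L)$. Its expectation vanishes in the Gibbs state of the field alone. The free energy density is therefore that of free spins, and for $\theta<\pi/2$ the Gibbs state at energy $e_0$ has $n^z=-\cos\theta$. (Ref. [9] makes the analogous observation for ferromagnetic couplings.) By Theorem 2, the difference from Eq. (7) persists beyond every power of $N$.

*Conclusion.—* On almost every stable Néel orbit, the staggered field thermalizes the collective spins for all $0\le\alpha<1$. Thermalization of the whole chain, if it occurs, takes a superpolynomial time. We do not treat unstable or resonant orbits, or the separatrix. For pure states with $\alpha\ge3/4$ we obtain time averages but not the decay of oscillations. The constants in Eq. (5) depend on the distance to resonances and are not optimized.

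---

# Supplemental Material

Constants $C,c$ are independent of $L$, and $L$ is taken large.

## I. Mean-field orbit and Floquet spectrum

Let $f_k$, $|k|\le L/2$, be the eigenvalues of $K$, so that $f_0=1$. Summation by parts gives $|f_k|\le C|k|^{\alpha-1}$, and $f_k\to F_\alpha(k)$ at fixed $k$. Hence all $f_k$ with $k\ne0$ eventually lie in any given neighborhood of $\Sigma$. Integration by parts writes $F_\alpha(k)$ as a nonnegative multiple of $\int_0^{1/2}s^{-\alpha-1}\sin(2\pi ks)\,ds>0$. So $\Sigma$ is a countable compact subset of $[0,1)$.

Consider $\mathbb T=\{e=e_0,\ m^z=0\}$. Since $\mathbf m\cdot\mathbf n=0$, a rotation about $\mathbf e_z$ brings any point of $\mathbb T$ to the planar form $\mathbf m=(0,p,0)$, $\mathbf n=(X,0,Z)$. Then
$$X^2=1-p^2-(e_0-Jp^2)^2/h^2 .$$
As a function of $p^2$, the right side has exactly one positive root, which is simple. The planar points thus form the single orbit $\xi(t)$.

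The flow is tangent to the planar configurations, the rotation is normal to them, and neither vanishes. Therefore $\mathbb T$ is a regular level set. It is a torus, parametrized by time and rotation angle $\zeta=(t,\chi)$ modulo $(0,2\pi)$ and $(T,-\pi)$. Its microcanonical measure is invariant under both motions, so it is proportional to $dt\,d\chi$ and $O_{\rm mc}=O_0$.

The matrix $\Phi(1)$ fixes the tangent plane of $\mathbb T$ and preserves $de$ and $dm^z$. Hence *the only eigenvalue of $\Phi(1)$ is $1$*.

**Proof of Proposition 1.** Rotation by $\pi$ about $\mathbf e_y$, combined with $A\leftrightarrow B$, is a symplectic involution. It fixes the orbit and commutes with Eq. (3), so it splits $\Phi(f)$ into two blocks $\Phi_\pm(f)\in SL(2,\mathbb R)$. At $f=0$ both spins are rigidly rotated, through equal angles by this symmetry. Thus $\lambda_+(0)=\lambda_-(0)=:\lambda(0)$.

Set $h=1$. By Eq. (2), the traces of the blocks are analytic in $(J,\theta)\in\mathbb R\times(0,\pi)$.

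For small $J$, pass to the frames rotating with the field and average over the time $\pi$. Equation (3) becomes
$$\delta\dot{\mathbf a}=J\big[(1-f)\,\mathbf a\times\delta\mathbf a+f\,\delta b^z\,\mathbf e_z\times\mathbf a+b^z\,\mathbf e_z\times\delta\mathbf a\big],$$
and likewise with $\mathbf a\leftrightarrow\mathbf b$. In $\Phi$, the last term cancels against the shift of the period $T=\pi(1-J\cos\theta)+O(J^2)$.

Let $(u,v)$ and $(u',v')$ be the components of $\delta\mathbf a$ and $\delta\mathbf b$ along $(\cos\theta,0,\sin\theta)$ and $\mathbf e_y$, and put $s=\sin^2\theta$. Then $\Phi=1+\pi J\mathcal B+O(J^2)$, where $\mathcal B$ generates
$$\begin{aligned}\dot u&=(1-f)v,& \dot v&=-(1-f)u+fsu',\\ \dot u'&=-(1-f)v',&\dot v'&=(1-f)u'-fsu .\end{aligned}$$
Its squared frequencies are $\mu_\pm(f)^2=(1-f)(1-f\pm fs)$. Therefore $\operatorname{tr}\Phi_\pm=2-\pi^2J^2\mu_\pm^2+O(J^3)$, uniformly on $\Sigma$. This proves item 3.

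For item 1, take finitely many of the eigenvalues $\lambda(0)$ and $\lambda_\pm(f)$, $f\in\Sigma\setminus\{0\}$. Call them $\lambda_j$, and take integers $m_j$ that are not all zero. The function
$$\Psi=\prod_{\text{signs}}\Big(\prod_j\lambda_j^{\pm m_j}-1\Big)$$
is a polynomial in the traces, hence analytic. The corresponding $\mu_j$ are linearly independent functions of $s$: one may be constant, and the others have distinct branch points. We can thus choose a small $s$ at which all sums $\sum_j\pm m_j\mu_j$ are nonzero. Since $\lambda_j=\exp(\pm i\pi J\mu_j+o(J))$, we get $\Psi\ne0$ for small $J$. So $\Psi$ vanishes only on a null set.

Remove these countably many null sets. On a remaining stable orbit no eigenvalue equals $\pm1$, so each block is conjugate to a rotation, and Eq. (4) holds.

For item 2, at $\theta=0$ both blocks oscillate with frequency $\sqrt{1+2Jf}$. Hence
$$\operatorname{tr}\Phi_\pm=-2\cos\Big(\pi\sqrt{(1+2Jf)/(1+2J)}\Big)\in(-2,2)$$
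on the compact set $\Sigma$. This persists for small $\theta$.

Finally, $\lambda(0)^2\ne1$ almost everywhere, and $\max\Sigma\to0$ as $\alpha\to0$. Continuity gives the last statement. ∎

## II. Operator estimates

Rotate each sublattice so that a given $|\xi\rangle$ becomes the all-up state. Such rotations commute with $D$. For each spin $i$ let $c_i=|{\uparrow}\rangle\langle{\downarrow}|$ and $\nu_i=c_i^\dagger c_i$. The number of flipped spins $M=\sum_i\nu_i$, also written $M_\xi$, commutes with $D$ and satisfies $M\ge D$. An operator on $k$ spins changes $M$ and $D$ by at most $k$.

Put $\eta=L^{\alpha-1}$ and $w_{ij}=\eta\max(r_{ij},1)^{-\alpha}$, where $r_{ij}$ is the distance between the cells of $i$ and $j$. Then $K\le Cw$, and for every set $Y$ of spins
$$L^{-1}\le w_{ij}\le\eta,\qquad\sum_{j\in Y}w_{ij}\le C(|Y|/L)^{1-\alpha},\qquad\sum_{ij}w_{ij}^2\le CL^\beta\ln L .$$

For a tuple $X$ of spins, let $W(X)$ be the largest value of $\prod w_{ij}$ over spanning trees on $X$. Set $W(\emptyset)=L$. A connected multigraph on $X$ with $\ell$ more edges than a tree has weight at most $\eta^\ell W(X)$. For tuples of bounded size,
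$$\sum_jW(X,j)\le CW(X).\tag{S1}$$
To see this, let $i$ be the tree neighbor closest to $j$. Every other neighbor $k$ has $r_{ik}\le2r_{jk}$. Replacing the edge $jk$ by $ik$ therefore costs at most a factor $2^\alpha$. Afterwards $j$ is a leaf and can be summed over.

A *monomial* on a set $X$ is a product of one factor $c_i$, $c_i^\dagger$ or $\nu_i$ for each $i\in X$. Its degree $p$ counts these factors as $1$, $1$ and $2$. The monomials form a basis of all operators.

**Definition.** A family of operators indexed by $L$ belongs to $\mathfrak g_r$ if its monomials have bounded size and coefficients at most $C\eta^\ell W(X)$, where $\ell\ge0$ is the least integer with $p+2\ell\ge r$. We call $p+2\ell$ the order of a term. Time-dependent families are $T$-periodic, with such bounds on all time derivatives.

**Lemma 1.** $[\mathfrak g_r,\mathfrak g_s]\subset\mathfrak g_{r+s-2}$ and $L^{-1}\mathfrak g_r\mathfrak g_s\subset\mathfrak g_{r+s}$, with bounds bilinear in the constants.

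*Proof.* Suppose two monomials share $m\ge1$ spins. On each shared spin, multiplication lowers the degree by at most two. The union of the two trees has $m-1$ surplus edges, which gives a factor $\eta^{m-1}$. So the order drops by at most two. Shared spins on which the identity appears are summed with Eq. (S1).

Disjoint monomials commute. In their product, the factor $L^{-1}\le w_{ij}$ supplies an edge joining the two trees. In an overlapping product, $L^{-1}\le\eta$ restores the two lost orders. ∎

Fix a small $\varepsilon>0$, and put $y_0=L^{\beta+\varepsilon/2}$, $y_*=L^{\beta+\varepsilon}$ and $\rho=y_*/L$.

**Lemma 2.** Let $O\in\mathfrak g_r$, $r\ge2$, have no constant term. For $y_0\le y\le2L$,
$$\|O\,\mathbb 1[M\le y]\|\le Cy\,\delta^{r-2},\qquad\delta=(y/L)^{(1-\alpha)/2}+\eta(L/y)^{1/2}+\eta^{1/2}.$$
For $y=O(y_*)$, $\delta$ is bounded by a negative power of $L$.

*Proof.* Let $\varphi,\psi$ be unit vectors with $M\le Cy$, and let $\gamma=(y/L)^{1-\alpha}$. Mark $v\ge1$ positions in a tuple of distinct spins. Summing the unmarked ones with Eq. (S1), and then the leaves one at a time, gives
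$$\sum_XW(X)\Big\langle\prod_{\rm marked}\nu_i\Big\rangle\le Cy\gamma^{v-1}.\tag{S2}$$

Take a type of monomial with $p\ge2$, and omit its factor $\eta^\ell\le\delta^{2\ell}$. Writing $\nu=c^\dagger c$, it has $v_1$ creation and $v_2$ annihilation operators, with $v_1+v_2=p$. If both numbers are positive, let the former act on $\varphi$ and the latter on $\psi$. Cauchy–Schwarz and Eq. (S2) give the bound $Cy\gamma^{(p-2)/2}$.

Now let $v_1=0$; the case $v_2=0$ is its adjoint. All matrix elements of the $c_i$ are nonnegative. We may therefore replace the components of $\varphi,\psi$ by their moduli, and the coefficients by a sum of tree weights. Removing a leaf writes each tree term as $\sum_jB_jA_j$. Here $B_j=\sum_iw_{ji}c_i$, and $A_j$ is the rest of the tree, rooted at $j$. We have
$$\sum_jB_jB_j^\dagger\le\sum_jB_j^\dagger B_j+\sum_{ij}w_{ij}^2\le C(M+y_0).$$
Cauchy–Schwarz and Eq. (S2) give $\sum_j\|A_j\psi\|^2\le Cy\gamma^{p-2}$. The matrix element is again at most $Cy\gamma^{(p-2)/2}$.

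Finally, a linear term with coefficients $O(\eta^\ell)$ has norm at most $C\eta^\ell\sqrt{Ly}$ on these vectors. For $\ell\ge1$ this is at most $Cy\delta^{2\ell-1}$. ∎

Let $V^{\mu\mu'}=\sum g_{ij}\sigma_i^\mu\sigma_j^{\mu'}$, where $i$ and $j$ each run over one sublattice. Suppose that $g_{ii}=0$, that $|g|\le Cw$, and that all row and column sums of $g$ vanish. We call finite linear combinations of such operators *balanced*.

**Lemma 3.** A balanced $V$ obeys $\|V\,\mathbb 1[D\le y]\|\le Cy$ for $y\ge y_0$.

*Proof.* The operator $\sum_{\mu\mu'}(V^{\mu\mu'})^\dagger V^{\mu\mu'}$ commutes with separate rotations of the sublattices. Its maximum on $D\le y$ is thus attained on a highest-weight vector, where $M=D$. The vanishing sums remove all constant and linear terms from $V^{\mu\mu'}$, so Lemma 2 applies with $r=2$. ∎

**Lemma 4.** Let $G\in\mathfrak g_2$ be Hermitian with no constant term, and let $|s|\le1$. There is $\Lambda$ such that, up to errors $O(e^{-cy})$:

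1. $e^{isG}$ maps $\{M\le y\}$ into $\{M\le\Lambda y\}$ for $y\ge y_0$.
2. If $G$ is balanced modulo $\mathfrak g_3$, it maps $\{D\le y,\ M\le C'y_*\}$ into $\{D\le\Lambda y\}$ for $y_*\le y\le C'y_*$. The constant $\Lambda$ does not depend on the fixed number $C'$.

*Proof.* Let each term of $G$ involve at most $k$ spins, and put $n=\lfloor y/k\rfloor$. The first $n$ powers of $G$ raise $M$ and $D$ by at most $y$. On all vectors that occur, $G$ has norm at most $\Lambda_0y$. In case 1 this is Lemma 2. In case 2 it follows from Lemma 3, because the $\mathfrak g_3$ part is $o(y_*)$.

The Taylor remainder of $e^{i\tau G}$ at order $n$ is therefore at most $(\Lambda_0y\tau)^n/n!$. This is below $2^{-n}$ for a small $\tau$ depending only on $\Lambda_0$ and $k$. Repeat the step $\lceil1/\tau\rceil$ times. ∎

## III. Normal form in the co-moving frame

Fix a large order $R$. From now on, $\approx$ denotes an error $O(L^{-n})$, where $n$ can be made arbitrarily large by increasing $R$. Fixed powers of $L$ are then harmless. A vector is *local at $\xi$* if, up to such an error, it has $M_\xi\le Cy_*$ for some constant $C$. By Lemma 2, elements of $\mathfrak g_R$ are $\approx0$ on local vectors. This includes their constant terms, which are $O(L\eta^{R/2})$.

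### A. Quadratic operators and charge

Choose an integer $m_0$ with $m_0(1-\alpha)>1$, so that $\sum_k|f_k|^{m_0}\le C$. Expand $e^{isK}$ to order $m_0$. By Eq. (S1), each positive power of $K$ has a kernel $O(w)$. The remainder has a kernel $O(|s|^{m_0}/L)$. Thus
$$|(e^{isK}-1)_{xy}|\le C(1+|s|)^{m_0}w_{xy}.\tag{S3}$$
By Fourier inversion, $q(K)-q(0)$ has a kernel $O(w)$ for every smooth function $q$.

Let $q(f)$ be a smooth family of quadratic forms in $c_A,c_B,c_A^\dagger,c_B^\dagger$, with $q(0)$ a combination of $c_A^\dagger c_A$ and $c_B^\dagger c_B$. Define $\hat q\in\mathfrak g_2$ by using $q(0)$ on single spins and the kernel $q(K)-q(0)$ on pairs of distinct spins. Modulo $\mathfrak g_3$ and constants, these operators have the commutators of bosonic quadratic forms. Indeed, the term $-2\nu$ in $[c,c^\dagger]=1-2\nu$ raises the degree, and the omitted diagonal entries are $O(\eta)$.

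We next approximate $D$ by a polynomial. With $D_A=L/2-S_A$,
$$\mathcal C_A:=\frac{D_A(L+1-D_A)}L=M_A-\frac1L\sum_{i,j\in A}c_i^\dagger c_j-\frac{M_A(M_A-1)}L .$$
Inverting gives $D_A=\frac{L+1}2\big(1-\sqrt{1-4x}\big)$ with $x=L\mathcal C_A/(L+1)^2$. Truncate the Taylor series in $x$ at a high order $n'$, add the same expression for $B$, and call the result $\tilde D$.

By Lemma 1, $\tilde D\in\mathfrak g_2$ and $\tilde D=\hat d$ modulo $\mathfrak g_3$. Here $d(f)=c_A^\dagger c_A+c_B^\dagger c_B$ near $\Sigma$, and $d(f)=0$ near $f=1$. On local vectors, $\tilde D\approx D$.

**Lemma 5.** For $n'$ large, $\operatorname{ad}\tilde D=[\tilde D,\cdot\,]$ is diagonalizable on $\mathfrak g_1/\mathfrak g_R$, with integer eigenvalues. Its spectral projections preserve every $\mathfrak g_r$.

*Proof.* Represent a class by an operator $O$ of degree below $R$. It changes $D$ by at most $R$, so $\prod_{|m|\le R}(\operatorname{ad}D-m)O=0$ exactly. Replacing $D$ by $\tilde D$ changes the matrix elements between states with $M\le R$ by $O(L^{C_R-n'})$.

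These matrix elements determine the coefficients of degree below $R$ by finite inclusion–exclusion. Since $w,\eta\ge1/L$, it follows that $\prod_{|m|\le R}(\operatorname{ad}\tilde D-m)O\in\mathfrak g_R$ for large $n'$. The spectral projections are polynomials in $\operatorname{ad}\tilde D$. ∎

We call these eigenvalues *charges*. The *charged part* of an operator is the sum of its components of nonzero charge.

### B. The quadratic step

Choose smooth sublattice rotations $U_0(t)$ that carry the all-up state to $|\xi(t)\rangle$. By adjusting the rotations about the spin axes, we arrange that $U_0(t+T)=e^{-i\pi S^z}U_0(t)$.

In the co-moving Hamiltonian $U_0^\dagger HU_0-iU_0^\dagger\dot U_0$, the linear terms cancel exactly by the mean-field equations. Up to a scalar, it is therefore a $T$-periodic element of $\mathfrak g_2$. It equals $\hat q$ modulo $\mathfrak g_3$, where $q(t,f)$ generates Eq. (3).

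A further change of frame $e^{-iG(t)}$, with $G\in\mathfrak g_2$, transforms a Hamiltonian $H'$ and an observable $Y$ according to
$$\partial_sH'=i[G,H']-\dot G,\qquad\partial_sY=i[G,Y],\qquad0\le s\le1.\tag{S4}$$
We solve these equations after deleting all monomials of degree at least $R$. By Lemma 1 the truncated equations are linear, with generators bounded uniformly in $L$. Their solutions stay in $\mathfrak g_2$ and $\mathfrak g_1$, respectively. The deleted terms lie in $\mathfrak g_R$. Duhamel's formula and Lemma 4 then show that the exact and truncated solutions agree on local vectors, in the sense of $\approx$. We always drop the constant term of $G$.

By Eq. (4), the multipliers $\lambda_\pm(f)$ differ from both of their conjugates. Their spectral subspace $E(f)$ is thus smooth for $f$ near $\Sigma$. It is a positive Lagrangian plane, meaning the image of the standard amplitude plane under a Bogoliubov transformation. Transport by Eq. (3) gives a $T$-periodic family $E(t,f)$, which equals the standard plane at $f=0$.

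By the polar decomposition of $Sp(4,\mathbb R)$, there is a unique pure pairing form $g(t,f)$ whose unit-time flow maps the standard plane to $E(t,f)$. It is smooth and periodic, and $g(t,0)=0$. Extend it smoothly so that it vanishes near $f=1$, and put $G_2=\hat g$.

The kernel $g(K)$ has zero row and column sums. Spreading its $O(\eta)$ diagonal evenly over the off-diagonal entries shows that $G_2$ is balanced modulo $\mathfrak g_4$.

After this change of frame the Hamiltonian equals $\hat q'$ modulo $\mathfrak g_3$ and constants. The form $q'(t,f)$ commutes with $d(f)$ near $\Sigma\cup\{1\}$, and its monodromy is conjugate to $\Phi(f)$.

### C. Higher orders

**Lemma 6.** For $1\le r<R$, the map $\mathcal L=\partial_t+i[\hat q',\cdot\,]$ is a bijection on the charged part of $\mathfrak g_r/\mathfrak g_{r+1}$.

*Proof.* On this quotient $\mathcal L$ commutes with $\operatorname{ad}\tilde D$. Filter the quotient by degree and, at equal degree, by the number of factors $\nu$.

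A layer of this finite filtration consists of sums of monomials with $u$ factors $\nu$ and $v$ factors $c$ or $c^\dagger$. Their coefficients are $\eta^\ell o$, where $2u+v+2\ell=r$ and $|o|\le CW$. Each of the $v$ slots of the symmetric kernel $o$ carries a cell and one of the four labels $c_A,c_B,c_A^\dagger,c_B^\dagger$. Two kernels represent the same element if they differ by $O(\eta W)$ on tuples of distinct spins.

Call a smooth matrix function $\mathcal G(f_1,\dots,f_v)$ *admissible* if it is diagonal in the label of slot $a$ whenever $f_a=0$. Let $K_a$ denote $K$ acting on slot $a$. By Eq. (S3) and Fourier inversion, $\mathcal G(K_1,\dots,K_v)$ has a kernel bounded by $C\prod_a(\delta_{j_ai_a}+w_{j_ai_a})$. By Eq. (S1), it preserves the bound $|o|\le CW$.

A tuple with a repeated spin can reach a tuple of distinct spins only through a factor $w$. This produces a surplus edge, so the contribution is $O(\eta W)$. Admissible functions therefore act on the layer, and they compose as functions do.

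Now commute a quadratic operator with a monomial. The single-spin terms multiply it by a number. For the pair terms there are three cases:

- One shared spin, carrying $c$ or $c^\dagger$. This gives the bosonic contraction, plus a term of higher order.
- One shared spin, carrying $\nu$. This keeps the degree and lowers $u$.
- Two shared spins. This gives a factor $\eta$, and either lowers the degree by two or raises the order.

So $\mathcal L$ and $\operatorname{ad}\tilde D$ respect the filtration. On each layer, $\mathcal L=\partial_t+\sum_a\mathcal A(t,K_a)$, where $\mathcal A$ is the $4\times4$ generator belonging to $q'$. A slot has charge $\pm1$ if $f_a$ is near $\Sigma$, and charge $0$ if $f_a=1$.

Let $\Xi(t;f_1,\dots,f_v)$ be the fundamental matrix of $\partial_t+\sum_a\mathcal A(t,f_a)$. On $(\Sigma\cup\{1\})^v$, slots with $f_a=1$ contribute only the eigenvalue $1$ to $\Xi(T)$. On the subspace of nonzero total charge, the eigenvalues of $\Xi(T)$ are therefore products of the form (4). So $1-\Xi(T)$ is invertible on that subspace, throughout a neighborhood of this compact set.

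For charged $g$, the unique charged periodic solution of $\mathcal Lo=g$ is
$$o(t)=\Xi(t)\Big[(1-\Xi(T))^{-1}\Xi(T)\int_0^T\Xi^{-1}g\,dt'+\int_0^t\Xi^{-1}g\,dt'\Big].$$
After a smooth cutoff, all matrix functions here are admissible. Thus $\mathcal L$ is bijective on the charged part of every layer, and hence on that of the quotient. ∎

Suppose the charged part $H_{\rm ch}$ of the current Hamiltonian lies in $\mathfrak g_r$. After the quadratic step this holds for $r=3$. By Lemma 6 there is a Hermitian $G_r\in\mathfrak g_r$ with $\mathcal LG_r=H_{\rm ch}$ modulo $\mathfrak g_{r+1}$. By Eq. (S4), the change of frame $e^{-iG_r}$ subtracts $\mathcal LG_r$ from the Hamiltonian modulo $\mathfrak g_{r+1}$. The new charged part thus lies in $\mathfrak g_{r+1}$.

Iterating gives the frame
$$U(t)=U_0\,e^{-iG_2}e^{-iG_3}\cdots e^{-iG_{R-1}},$$
in which the truncated Hamiltonian $H_*$ obeys $[\tilde D,H_*]\in\mathfrak g_R$.

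The next lemma is what allows the local constructions to be joined.

**Lemma 7.** On vectors with $M\le Cy_*$, each of $U^\dagger HU$, $U^\dagger S^zU$ and $U^\dagger\dot U$ has commutator $\approx0$ with $D$ and with $\mathbb 1[D\le y_*]$.

*Proof.* The operators $U_0^\dagger(H-Le_0)U_0$ and $U_0^\dagger S^zU_0$ are periodic elements of $\mathfrak g_1$, and both are constants of motion. Let $Y$ be the truncated transform of either one. Equation (S4) and the Jacobi identity give
$$\dot Y+i[H_*,Y]\in\mathfrak g_{R-1}.$$
Since $H_*$ has charge zero, the charged part of $Y$ satisfies the same relation. Injectivity in Lemma 6, used successively for $r=1,\dots,R-2$, puts this charged part in $\mathfrak g_{R-1}$.

Thus $U^\dagger HU$ and $U^\dagger S^zU$ almost commute with $D$. So does $U^\dagger HU-iU^\dagger\dot U$, which is $\approx H_*$ up to a scalar, and therefore so does $U^\dagger\dot U$.

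Finally, $D$ commutes with $M$ and has integer spectrum in $[0,L]$. Writing its spectral projection as a Fourier integral of $e^{isD}$ costs only a factor $O(L)$. ∎

## IV. Lifetime of the collective spins

Let $\nu,\nu'$ be the flip projectors of one spin for two directions at an angle $\vartheta$. Then
$$\|e^{\nu'}e^{-2\nu}\|\le e^{C\vartheta^2},\qquad\|e^{-\nu'}e^{-\nu}\|\le e^{-c\vartheta^2}.$$
Indeed, each squared norm is the larger eigenvalue of a $2\times2$ matrix with fixed determinant, and this eigenvalue is simple and equal to one at $\vartheta=0$. The trace is affine in $\sin^2(\vartheta/2)$. It increases in the first case and decreases in the second.

Taking tensor products gives
$$\|\mathbb 1[M_{\xi'}>y']\,\mathbb 1[M_\xi\le y]\|\le e^{-y'+2y+CL|\xi-\xi'|^2},\tag{S5}$$
$$\|\mathbb 1[M_{\xi'}\le y]\,\mathbb 1[M_\xi\le y]\|\le e^{2y-cL|\xi-\xi'|^2}.\tag{S6}$$
So locality is unaffected by displacements of size $O(\sqrt\rho)$. Local vectors whose centers are a large multiple of $\sqrt\rho$ apart have overlap $\approx0$.

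For $\zeta=(t,\chi)\in\mathbb T$, define
$$P_\zeta=e^{-i\chi S^z}U(t)\,\mathbb 1[D\le y_*]\,U(t)^\dagger e^{i\chi S^z}.$$
This is well defined on $\mathbb T$ because $U(t+T)=e^{-i\pi S^z}U(t)$. For $\varphi$ local at $\zeta$ we have:

- **(P1)** $P_\zeta\varphi$ is local at $\zeta$ and, up to $\approx0$, has $D\le by_*$. The constant $b$ does not depend on the locality constant of $\varphi$.
- **(P2)** $[H,P_\zeta]\varphi\approx0$.
- **(P3)** $P_{\zeta'}\varphi\approx P_\zeta\varphi$ if $|\zeta-\zeta'|=O(\sqrt\rho)$.

Property (P1) follows from Lemma 4, and (P2) from Lemma 7. Lemma 7 also shows that both derivatives of $P_\zeta$ are $\approx0$ on local vectors. Integrating them, with Eq. (S5), gives (P3). In addition, Lemma 4 with $y=y_0$ gives $P_{\xi(0)}\psi_0\approx\psi_0$.

**Proof of Theorem 1.** Let $E_\xi$ project onto $M_\xi=D$, that is, onto the highest-weight vectors in the directions $\xi$. Schur's lemma gives the coherent-state resolution
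$$\int d\xi\,\Delta E_\xi=1,\qquad\Delta=(2S_A+1)(2S_B+1),$$
where $d\xi$ is normalized. Write $E_\xi^b=\Delta E_\xi\mathbb 1[D\le by_*]$. Its range is local at $\xi$.

*Step 1: the conservation laws select the torus.* Let $\Theta$ be the joint spectral projector onto $|H-Le_0|\le L\sqrt\rho$ and $|S^z|\le L\sqrt\rho$. By Lemma 2 and the linear estimate in its proof, $H-Le(\xi)$ and $S^z-Lm^z(\xi)$ have norm $O(\sqrt{Ly})$ on $\{M_\xi\le y\}$. Each application raises $M_\xi$ by at most two.

Markov's inequality for moments of order $y_0$ therefore gives $\Theta\psi_0\approx\psi_0$. Since $\mathbb T$ is a regular level set, moments of order $y_*$ give
$$E_\xi^b\Theta\approx0\qquad\text{outside the tube }\mathcal N=\{\operatorname{dist}(\xi,\mathbb T)\le C_b\sqrt\rho\},\tag{S7}$$
for a suitable constant $C_b$.

*Step 2: the global operator.* Let $\zeta(\xi)$ be the point of $\mathbb T$ nearest to $\xi$, and set
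$$Q=\int_{\mathcal N}d\xi\,P_{\zeta(\xi)}E_\xi^b .$$
The ranges of $Q$ and $HQ$ consist of superpositions of vectors local at points of $\mathbb T$, with a fixed locality constant $C_1$. Since $D\le M_\zeta$,
$$\mathbb 1[D>C_1y_*]\,Q\approx0,\qquad\mathbb 1[D>C_1y_*]\,HQ\approx0.\tag{S8}$$

Let $\varphi$ be local at $\zeta\in\mathbb T$. In $\langle\varphi|Q$ we may replace $P_{\zeta(\xi)}$ by $P_\zeta$. For $\xi$ within a large multiple of $\sqrt\rho$ from $\zeta$, this is (P3). For more distant $\xi$, both versions of the integrand are $\approx0$ by (P1) and Eq. (S6).

With $\Theta$ on the right, Eq. (S7) extends the integral to all $\xi$. By (P1),
$$\langle\varphi|Q\Theta\approx\langle\varphi|P_\zeta\,\mathbb 1[D\le by_*]\,\Theta\approx\langle\varphi|P_\zeta\Theta .$$
The same holds for the local vector $H\varphi$. Since $\Theta$ commutes with $H$, (P2) gives $\langle\varphi|[H,Q]\Theta\approx0$.

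*Step 3: arbitrary test vectors.* Split any unit vector into its part with $D>C_1y_*$ and the pieces $E_\xi^{C_1}\varphi$. The first part is negligible against $[H,Q]\Theta$ by Eq. (S8). Pieces with $\xi$ a large multiple of $\sqrt\rho$ away from $\mathbb T$ are negligible by Eq. (S6). The remaining pieces are local at points of $\mathbb T$, so Step 2 applies. Hence $[H,Q]\Theta\approx0$ in operator norm.

*Step 4: the initial state.* The vector $E_\xi\psi_0=|\xi\rangle\langle\xi|\psi_0\rangle$ is negligible unless $|\xi-\xi(0)|\le\sqrt\rho$. So (P3) gives $Q\Theta\psi_0\approx P_{\xi(0)}\psi_0\approx\psi_0$. Together with Step 3, this yields
$$\|\psi(t)-Q\Theta\psi(t)\|\le C(1+|t|)L^{-n}.$$
Equation (S8) now bounds the component of $\psi(t)$ with $D>C_1L^{\beta+\varepsilon}$. As $\varepsilon$ was arbitrary, Eq. (5) follows. ∎

## V. Dynamics of observables

All times in this section are at most a fixed power of $L$. By Theorem 1, $\psi(t)$ then has $D\le y_*$ up to negligible errors.

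### A. Reduction to collective variables

Let $\hat\xi=(2\mathbf S_A/L,2\mathbf S_B/L)$. For $v\in C_c^\infty(\mathbb R^6)$ with Fourier transform $\tilde v$, define $\hat v=\int dk\,\tilde v(k)e^{ik\cdot\hat\xi}$. These operators commute with $D$.

The components of $\hat\xi$ commute up to $O(1/L)$. Duhamel's formula therefore gives the usual semiclassical rules, with norm errors $O(1/L)$. The map $v\mapsto\hat v$ respects products and smooth functions of $(e,m^z)$. Also $i[H_0,\hat v]=\widehat{\dot v}$, where $H_0=Le(\hat\xi)$ and the dot is the derivative along the mean-field flow.

The difference $H-H_0$ is balanced, up to a bounded function of $S_A$ and $S_B$. To see this, subtract $1/(L-1)$ from $K_{xy}$ within a sublattice and $1/L$ between sublattices. Commutators of $H-H_0$ with $L\hat\xi$ are balanced too. Lemma 3 gives
$$\|(H-H_0)\mathbb 1[D\le y_*]\|\le C\rho L,\qquad\|[H-H_0,\hat v]\,\mathbb 1[D\le y_*]\|\le C\rho.\tag{S9}$$
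Hence every limit point of the functionals $v\mapsto\langle\hat v(t)\rangle$ is a probability measure on $\mathbb T$.

Let $\Pi_{ij}$ swap two spins. Then $\sum_{i<j\in A}(1-\Pi_{ij})=L\mathcal C_A$. By translation invariance, the mean of $\|(1-\Pi_{ij})\psi(t)\|^2$ over $j$ in the sublattice of $i$ is $O(\rho)$, for every $i$.

We can thus move each spin in the support of $O$ to a random position on its sublattice, with error $O(\sqrt\rho)$. Up to $O(1/L)$, the result is the polynomial $\langle\xi|O|\xi\rangle$ evaluated at $\hat\xi$.

Near $\mathbb T$, the Liouville–Arnold theorem [13] provides a smooth rotation-invariant phase $u$ with $\dot u=i\omega(e,m^z)u$ and $u(\xi(0))=1$. Multiply $u^m$ by a cutoff in $(e,m^z)$ equal to one near $(e_0,0)$, extend it smoothly to $\mathbb R^6$, and call the result $u_m$. For each $m_1$, uniformly in $t$,
$$\Big|\langle O(t)\rangle-\sum_{|m|\le m_1}O_m\langle\hat u_m(t)\rangle\Big|\le\sum_{|m|>m_1}|O_m|+o(1).\tag{S10}$$
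Moreover $\langle\hat u_0\rangle\to1$ and $\|\hat u_m^\dagger\psi(t)\|\to1$. The $O_m$ decay rapidly, so it suffices to treat each $m\neq0$ separately.

### B. Time evolution of the phase

Extend $\omega(e,m^z)$ smoothly with compact support. The operator $\Omega=\omega(H/L,S^z/L)$ is exactly conserved. On $\{D\le y_*\}$ it differs from $\omega(H_0/L,S^z/L)$ by $O(\rho)$. This follows from Duhamel's formula and Eq. (S9), because $H_0$ commutes with $D$.

The function $\dot u_m-im\omega u_m$ vanishes on $S^2\times S^2$. It is therefore a smooth combination of $1-\mathbf a^2$ and $1-\mathbf b^2$, which as operators are $O(\rho)$ on $\{D\le y_*\}$. Consequently
$$\big\|\mathbb 1[D\le y_*]\big([H,\hat u_m]-m\hat u_m\Omega\big)\big\|\le C\rho .$$
Differentiate $\langle\psi(t_0+t')|\hat u_me^{im(t-t')\Omega}|\psi(t_0+t')\rangle$ in $t'$ and integrate from $0$ to $t$. This gives
$$\langle\hat u_m(t_0+t)\rangle=\langle\psi(t_0)|\hat u_m\,e^{imt\Omega}|\psi(t_0)\rangle+O(\rho|t|).\tag{S11}$$

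### C. Proof of Theorem 2

**(a)** The distribution of $\Omega$ does not depend on $t_0$ and concentrates at $\omega$. For $t$ in a fixed window, Eq. (S11) becomes
$$\langle\hat u_m(t_0+t)\rangle=\langle\hat u_m(t_0)\rangle e^{im\omega t}+o(1).$$
For $m\ne0$, its window average is at most $2/(|m|\omega\tau)+o(1)$ in modulus. Summing with Eq. (S10) proves (a).

**(b)** The azimuth drops out because $O$ commutes with $S^z$. The mean square deviation is a double integral over angles $\theta,\theta'$. By the proof of (a), the $\operatorname{Lim}$ of its integrand is at most
$$\sum_{m,m'\ne0}|O_m(\theta)O_{m'}(\theta')|\,\min\Big\{1,\frac2{\tau|m\omega(\theta)-m'\omega(\theta')|}\Big\}.$$
Since $\omega$ is analytic and nonconstant, $\omega(\theta)/\omega(\theta')$ is irrational for almost all pairs. For these pairs the sum tends to zero as $\tau\to\infty$. The integrand is bounded by $4\|O\|^2$, so Fatou's lemma and dominated convergence prove (b).

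**(c)** For $\alpha<3/4$ we can choose $\varepsilon$ with $\beta+\varepsilon<1/2$. The error in Eq. (S11) then tends to zero for $t=O(\sqrt L)$.

In the initial frame, $H-Le_0=H_1+H_2$. Here $H_2\in\mathfrak g_2$ has no constant term, and $H_1$ is a sum of $2L$ transverse single-spin operators, each of variance $h^2\sin^2\theta/4$. The vector $e^{is'H_1/\sqrt L}\psi_0$ is a product state within $O(L^{-1/2})$ of $\xi(0)$, so it is local at $\xi(0)$.

By Duhamel's formula and Lemma 2, dropping $H_2$ changes the characteristic function of $(H-Le_0)/\sqrt L$ by $O(y_*/\sqrt L)=o(1)$. This variable is therefore asymptotically Gaussian with variance $h^2\sin^2\theta/2$.

The variable $S^z/\sqrt L$ has bounded variance. Rotation by $\pi$ about $\mathbf e_y$, combined with $A\leftrightarrow B$, reverses $m^z$ and preserves $e$, so $\omega$ is even in $m^z$. As $de_0/d\theta=h\sin\theta$, it follows that $\sqrt L(\Omega-\omega)$ is asymptotically Gaussian with variance $(d\omega/d\theta)^2/2$.

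At $t_0=0$ we have $\hat u_m^\dagger\psi_0=\psi_0+o(1)$. Equations (S10) and (S11) then give Eq. (6).

For general $t_0$, the main term of Eq. (S11) is the Fourier transform of the complex measure
$$\mu(I)=\langle\hat u_m^\dagger\psi(t_0)|\,\mathbb 1[m\Omega\in I]\,|\psi(t_0)\rangle .$$
Divide the real line into intervals $I_j$ of length $1/\tau$. Majorizing the time window by a Gaussian and then using Cauchy–Schwarz gives
$$\frac1\tau\int_0^\tau|\hat\mu(t)|^2dt\le C\sum_j|\mu|(I_j)^2\le C\,\|\hat u_m^\dagger\psi(t_0)\|^2\,\max_j\operatorname{Prob}(m\Omega\in I_j).$$
The probability is conserved, so it can be evaluated in $\psi_0$. For $\tau=s\sqrt N$, the Gaussian limit bounds it by $C/s+o(1)$, uniformly in $j$. Minkowski's inequality and Eq. (S10) complete the proof. ∎
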